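\documentclass{article}

\usepackage[top=3cm,bottom=3.5cm,inner=3cm,outer=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}

\title{The Triangle Saturation Game is Subquadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the triangle saturation game, two players alternately add edges to a graph on $n$ vertices, never creating a triangle, until no edge can be added. One player wants the final graph to have many edges and the other wants it to have few. The game was introduced by F\"uredi, Reimer and Seress in 1991, and the known bounds on its score have orders $n\log n$ and $n^2$. We prove that the score is $o(n^2)$. The same conclusion holds in complete $k$-partite host graphs with equal parts as $k\to\infty$. The main step is to show that, on a large enough board, either player can force a copy of any given triangle-free graph in a bounded number of moves.
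\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs. A maximal $H$-free subgraph of $G$ is called \emph{$H$-saturated in $G$}, and the least number of edges in such a subgraph is denoted by $sat(G,H)$. When $H$ is a clique, saturated subgraphs vary enormously in size. A $K_3$-saturated subgraph of $K_n$ may have $\lfloor n^2/4\rfloor$ edges, whereas $sat(K_n,K_r)$ is linear in $n$ by the theorem of Zykov~\cite{Zykov} and of Erd\H{o}s, Hajnal and Moon~\cite{EHM}. The same gap appears in $K_{k\times n}$, the complete $k$-partite graph with parts of size $n$. Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} showed that $sat(K_{k\times n},K_3)=3(k-1)n-6$ for $k\ge3$ and large $n$. Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} proved that, for all $k\ge r\ge3$, the minimum for $K_r$ is attained asymptotically by graphs consisting of a core of bounded size and an independent set attached to it.

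In this paper, we ask whether a sparse saturated graph can still be reached when every second edge is chosen by an adversary. In the \emph{$H$-saturation game on $G$}, two players, Max and Mini, start from the empty graph on $V(G)$ and alternately add edges of $G$, keeping the graph $H$-free, until it is $H$-saturated in $G$. Max tries to maximize the final number of edges and Mini tries to minimize it. We write $sat_g(G,H)$ for this number under optimal play. All our results hold whichever player starts.

The original case $G=K_n$, $H=K_3$ was introduced in 1991 by F\"uredi, Reimer and Seress~\cite{FRS} as a variant of a game of Hajnal (see also~\cite{Seress}). They proved that $sat_g(K_n,K_3)\ge(\frac12+o(1))n\log_2 n$, and they attributed to Erd\H{o}s an upper bound of $n^2/5$, whose proof was never published. Bir\'o, Horn and Wildstrom~\cite{BHW} obtained the upper bound $(\frac{26}{121}+o(1))n^2$ by letting Mini build many disjoint $5$-cycles. Other forbidden graphs and other hosts are studied in~\cite{CKRW,HKNS,Spiro}. As far as we know, it has remained open whether Max can force a quadratic number of edges in the original game. Our main result says that he cannot.

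\begin{theorem}\label{thm:main}
$sat_g(K_n,K_3)=o(n^2)$ as $n\to\infty$.
\end{theorem}

In fact, Mini needs only linearly many moves to rule out almost all edges, and the host need not be complete. A \emph{round} consists of a move of the player under consideration and the reply of the opponent.

\begin{theorem}\label{thm:host}
For every $\eps>0$ there are $\gamma,C>0$ such that the following holds. In the $K_3$-saturation game on an $n$-vertex graph of minimum degree at least $(1-\gamma)n$, Mini can ensure that, after at most $Cn$ rounds, fewer than $\eps n^2$ legal moves remain.
\end{theorem}

An illegal move never becomes legal, so the final graph has at most $\eps n^2+2Cn+1$ edges. This gives Theorem~\ref{thm:main}, and also its partite version.

\begin{corollary}\label{cor:partite}
$sat_g(K_{k\times n},K_3)=o(k^2n^2)$ as $k\to\infty$, uniformly in $n\ge1$.\qed
\end{corollary}

Mini's strategy has the same shape as the constructions in~\cite{GKP}: she makes a core of bounded size and then attaches the other vertices to it. In order to withstand Max, the core must consist of triangle-free graphs with very small independence number. Most of our work goes into showing that she can build such a core. This is not a Maker--Breaker problem, since one move of the opponent may make many edges illegal. Nevertheless, there turns out to be no restriction on what can be built.

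\begin{theorem}\label{thm:build}
For every triangle-free graph $F$ there is an integer $f$ such that, in the $K_3$-saturation game on any graph containing $K_f$, either player can force a copy of $F$ to appear within $f$ rounds.
\end{theorem}

Copies are not required to be induced. Our proofs use three known results: Kim's theorem on Ramsey graphs~\cite{Kim}, and the sunflower lemma~\cite{ER60} and the canonical Ramsey theorem~\cite{ER50} of Erd\H{o}s and Rado. Each is stated where it is needed.

We now fix some terminology. Unless the host is mentioned, adjacency and degrees refer to the graph of the edges played so far. We write $N[v]$ for the closed neighborhood of $v$, and $N[Z]=\bigcup_{v\in Z}N[v]$. A pair $uv$ is \emph{open}, and $u$ is \emph{open to} $v$, if $uv$ is a legal move. Thus an edge $uv$ of the host is open if and only if $N[u]\cap N[v]=\emptyset$. We say that $u$ is \emph{safe from} $v$ if $u\ne v$ and $uv$ is neither played nor open, and that $u$ is safe from a set if it is safe from each of its elements. Safety lasts until the end of the game, and distinct vertices with a common neighbor are safe from each other. Finally, sets $Q_1,\dots,Q_q$ form a \emph{sunflower} with \emph{kernel} $H$ if $Q_i\cap Q_j=H$ for all $i\ne j$. The sets $Q_i\setminus H$ are its \emph{petals}.

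In Section~\ref{sec:host} we deduce Theorem~\ref{thm:host} from Theorem~\ref{thm:build}. Sections~\ref{sec:safe} and~\ref{sec:res} develop the tools for Theorem~\ref{thm:build}, which is proved in Section~\ref{sec:build}. Some open problems are collected in Section~\ref{sec:conclude}.

\section{Proof of Theorem~\ref{thm:host}}
\label{sec:host}

Kim~\cite{Kim} proved that, for every large $p$, there is a triangle-free graph on $p$ vertices with independence number at most $9\sqrt{p\ln p}$. Hence there is an $i_0\ge1$ such that, for every $i\ge i_0$, some triangle-free graph $F_i$ on $4^i$ vertices has independence number $\alpha_i$ satisfying
\[
\alpha_i+1\le 12\cdot2^i\sqrt i .
\]
We may assume that $\eps<1$. Put $\delta=\eps/3000$ and choose $i_1$ so that
\begin{equation}\label{eq:harmonic}
\sum_{i=i_0}^{i_1}\frac1i>\frac4{\eps\delta^2}.
\end{equation}
Let $F$ be the disjoint union of $F_{i_0},\dots,F_{i_1}$, and let $\gamma\le\delta$ be sufficiently small in terms of $\eps$ and $F$. Then $n\ge1/\gamma$ is large, and the host contains the clique required by Theorem~\ref{thm:build}. Mini begins by building a copy of $F$. Let $P_i$ be the vertex set of the copy of $F_i$.

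Call a vertex \emph{spent} if there are more than $\eps n/4$ vertices to which it is not open. A spent vertex remains spent.

\begin{lemma}\label{lem:turn}
Let $v$ be a vertex and let $1\le s\le n$. Suppose that Mini is to move and at least $\eps n^2$ pairs are open. Then she can play so that, within $2s$ rounds, either $v$ is spent or at least $\eps s^2/4$ pairs cease to be open.
\end{lemma}

We first deduce the theorem from the lemma. Mini plays in stages $i=i_0,\dots,i_1$. In stage $i$, she applies Lemma~\ref{lem:turn} to each vertex of $P_i$ in turn, with
\[
s=s_i=\left\lceil\frac{\delta n}{2^i\sqrt i}\right\rceil .
\]
This takes $O(n)$ rounds altogether. Suppose for contradiction that at least $\eps n^2$ pairs are open throughout.

Consecutive terms of the sequence $2^j/\sqrt j$ have ratio at least $\sqrt2$. As $n$ is large, the number $e_i$ of edges at the end of stage $i$ therefore satisfies
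\[
e_i\le O(1)+\sum_{j=i_0}^{i}4s_j\cdot4^j\le 15\delta n\frac{2^i}{\sqrt i}.
\]
Let us count the pairs $(v,y)$ with $v\in P_i$ which are not open at this time. At most $\gamma n4^i$ of them are not edges of the host, and at most $2e_i$ have been played. In every other such pair, $v$ is adjacent to a neighbor of $y$. Each neighborhood is an independent set, and so meets $P_i$ in at most $\alpha_i$ vertices. The total is thus at most
\[
\gamma n4^i+2e_i(\alpha_i+1)\le361\delta n4^i<\frac{4^i}2\cdot\frac{\eps n}4 .
\]
It follows that at least half of the vertices of $P_i$ are not spent at the end of stage $i$. By Lemma~\ref{lem:turn}, the number of pairs which cease to be open during this stage is at least
\[
\frac{4^i}{2}\cdot\frac{\eps s_i^2}{4}\ge\frac{\eps\delta^2n^2}{8i}.
\]
By~\eqref{eq:harmonic}, these numbers add up to more than $n^2/2$, a contradiction.

\begin{proof}[Proof of Lemma~\ref{lem:turn}]
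Mini stops as soon as $v$ is spent, so we assume that this does not happen. At the start, at least $\eps n$ vertices lie in at least $\eps n$ open pairs each. For $s$ rounds, Mini joins $v$ to one of these vertices, which is possible since $v$ is not spent. Let $X$ be the set of the $s$ vertices she chooses.

Consider the ordered open pairs $(x,y)$ with $x\in X$. At the start there were at least $\eps ns$ of them. If their number ever falls below $\eps ns/2$, then at least $\eps ns/4\ge\eps s^2/4$ unordered pairs have ceased to be open, and we are done. Otherwise, at least $\eps ns/4$ of these pairs have $y$ open to $v$, so there is always a vertex $y$ which is open to $v$ and to at least $\eps s/4$ vertices of $X$. In each of the next $s$ rounds, Mini joins $v$ to such a vertex $y$. After this move, $y$ is open to no vertex of $X$.
\end{proof}

We remark that the correct power of the logarithm in Kim's theorem matters here. With independence number $\sqrt p\,(\ln p)^{c}$ for some $c>1/2$, the harmonic series in~\eqref{eq:harmonic} would be replaced by a convergent one.

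\section{Making a vertex safe}
\label{sec:safe}

From now on, the player who wants to build $F$ is called \emph{Builder}, and we allow the opponent to pass. We fix a large clique $U$ of the host. Subsets $Z_1,\dots,Z_m$ of $U$ are \emph{scattered} if $N[Z_1],\dots,N[Z_m]$ are pairwise disjoint, and we use the same word for vertices and for subgraphs. A set is \emph{untouched} during a period of play if it contains no endpoint of an edge played in that period.

The aim of this section is the following statement. It applies to every position in which Builder is to move, however many edges have been played.

\begin{proposition}\label{prop:safe}
For every $k\ge0$ there is $T=T(k)\ge1$ with the following property. Given $T$ scattered vertices and a set $K$ of at most $k$ vertices, Builder can make one of the scattered vertices safe from $K$ within $T$ rounds.
\end{proposition}

The sunflower lemma~\cite{ER60} states that, for all $d$ and $q$, every sufficiently long sequence of sets of size at most $d$ has $q$ terms forming a sunflower. We use it in the following form.

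\begin{lemma}\label{lem:sunflower}
For all $d$ and $q\ge2$ there is $u$ such that the following holds. Let $Q_1,\dots,Q_u$ be a sunflower with kernel $H$, and let $D_1,\dots,D_u$ be sets of size at most $d$. Then there are a set $D$ and $q$ indices $i$ for which the sets $Q_i\cup D_i$ form a sunflower with kernel $H\cup D$. Moreover, $D\subseteq D_i$ and $D\cap(Q_i\setminus H)=\emptyset$ for each of these indices.
\end{lemma}

\begin{proof}
Choose $(2d+1)q$ indices for which the sets $D_i$ form a sunflower, and let $D$ be its kernel. Draw an arc from $i$ to $j\ne i$ if $D_i$ meets $Q_j\setminus H$. All outdegrees are at most $d$, so the underlying graph is $(2d+1)$-colorable. Any independent set of size $q$ is as required.
\end{proof}

\begin{lemma}\label{lem:stars}
For all $r,m\ge0$ there is $t=t(r,m)$ such that, given $t$ scattered vertices, Builder can obtain $m$ scattered copies of the star $K_{1,r}$ on these vertices within $t$ rounds.
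\end{lemma}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on $m$. The cases $r=0$ and $m=0$ are trivial. Let $t'=t(r,m-1)$ and $q=5t'+65$, and let $u$ be sufficiently large in terms of $q$.

Builder first obtains $4u$ scattered copies of $K_{1,r-1}$. In each of the next $u$ rounds, she takes two of these stars whose closed neighborhoods are still untouched, and joins their centers. This is possible because a round touches at most four of the closed neighborhoods. The first star and the center of the second form a copy of $K_{1,r}$. Call these copies $Z_1,\dots,Z_u$. We have $N[Z_i]=Q_i\cup D_i$, where $Q_i$ is the closed neighborhood of the vertex set of $Z_i$ before the $u$ rounds, and $D_i$ is the set of vertices which the opponent joined to $Z_i$ during them. The sets $Q_i$ are disjoint and $\sum_i|D_i|\le2u$.

We claim that $q$ of the sets $N[Z_i]$ form a sunflower whose kernel has at most one vertex and is disjoint from the $q$ stars. At least $3u/4$ stars have $|D_i|\le8$. By repeated use of Lemma~\ref{lem:sunflower}, we can split at least $5u/8$ of them into groups of size $q$, so that the sets $N[Z_i]$ in each group form a sunflower whose kernel lies in every $D_i\setminus Q_i$ of the group. The kernels contain at most $8u/q<u/8$ vertices in total. So more than $u/2$ of the grouped stars contain no vertex of any kernel. If all kernels had at least two vertices, then each of these stars would be joined to kernel vertices by two edges of the opponent, and all these edges would be distinct. As the opponent played at most $u$ edges, the claim follows.

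If the kernel is empty, then the $q$ stars are scattered. In this case, let $y_i$ be any vertex of $Z_i$. If the kernel is $\{z\}$, then each of the $q$ stars $Z_i$ has a vertex adjacent to $z$, and we let $y_i$ be a neighbor of this vertex in $Z_i$, so that $y_i$ is safe from $z$. In both cases $N[y_i]$ lies in the petal of $N[Z_i]$, and so the vertices $y_i$ are scattered.

Builder now obtains $m-1$ scattered copies of $K_{1,r}$ on $t'$ of the vertices $y_i$, in at most $t'$ rounds. Their closed neighborhoods avoid the kernel, and consist of vertices of the $t'$ corresponding petals and endpoints of edges played in these rounds. Since $q>5t'$, some other petal is untouched. The star inside it completes a family of $m$ scattered stars.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
It is enough to prove the following: for every $m\ge1$, given a vertex $h$ and sufficiently many scattered vertices, Builder can reach a position in which $m$ of them are scattered and safe from $h$. Here the numbers of vertices and of rounds must depend only on $m$. Indeed, she can then deal with the vertices of $K$ one at a time.

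By Lemma~\ref{lem:stars}, Builder obtains $20m$ scattered copies of $K_{1,3}$. At most one has $h$ in its closed neighborhood, and we discard it. If $m$ of the centers are safe from $h$, we are done. Otherwise, at least $18m$ centers are open to $h$, and each stays open to $h$ while the closed neighborhood of its star is untouched. Builder can therefore join $h$ to $3m$ centers in $3m$ rounds. The $9m$ leaves of these stars become safe from $h$. At most $6m$ of them are endpoints of edges played in these rounds, so there are $m$ leaves, in different stars, whose closed neighborhoods have not changed. These leaves are scattered.
\end{proof}

\section{Reservoirs and territories}
\label{sec:res}

Builder will construct $F$ while keeping a large supply of candidates for its future vertices. In this section we describe these supplies, and a way of controlling the common neighbors which the opponent gives them.

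\subsection{Reservoirs}

A \emph{reservoir} is a set $R\subseteq U$ of at least two vertices whose closed neighborhoods form a sunflower with kernel disjoint from $R$. We denote the kernel by $H(R)$ and call its elements the \emph{hubs} of $R$. Whenever an edge is played, we delete from every reservoir the vertices whose petals contain one of its endpoints. In this way, a reservoir loses at most four vertices per round, while its hubs and the neighborhoods of its remaining vertices do not change. Note that if no petal of $R$ meets $N[w]$ for some vertex $w$, then this remains true later on.

Builder has two ways of making a new reservoir $R'$.

\begin{itemize}
\item[(R1)] Let $|K|\le k$ and $T=T(k)$. Given reservoirs $R_1,\dots,R_T$, not necessarily distinct, with pairwise disjoint sets of hubs, she obtains $R'$ from the vertices of some $R_i$. Every vertex of $R'$ is safe from $K$, and $H(R')$ consists of $H(R_i)$ and at most $8T$ further vertices.
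\item[(R2)] Given a reservoir $R$ and a vertex $w\in U$ such that $w$ is safe from $H(R)$ and no petal of $R$ meets $N[w]$, she obtains $R'$ from the vertices of $R$. The set $H(R')$ consists of $H(R)$ and at most $8$ further vertices, one of which is $w$.
\end{itemize}

\begin{lemma}\label{lem:ops}
For all $k$, $\Delta$ and $S\ge2$ there is $S'$ such that the following holds. If all reservoirs have at least $S'$ vertices, each of degree at most $\Delta$, then Builder can perform either operation within $S'$ rounds. Afterwards all reservoirs, including the new one, have at least $S$ vertices, each of degree at most $\Delta+8T(k)$.
\end{lemma}

\begin{proof}
Let $u$ be large in terms of $k$ and $S$, and let $S'$ be large in terms of $u,k,S$ and $\Delta$.

For (R1), Builder repeats the following $u$ times. She successively chooses unused vertices $y_i\in R_i$, for $1\le i\le T$, so that the petal of $y_i$ avoids the hubs of all the $R_j$ and the sets $N[y_j]$ with $j<i$. These vertices are scattered, and she makes one of them safe from $K$ by Proposition~\ref{prop:safe}. At most $2Tu$ edges are played in total, so at least $u/2$ of the $u$ safe vertices gain at most $8T$ neighbors during the whole operation. At least $u/(2T)$ of these come from the same $R_i$. We obtain $R'$ by applying Lemma~\ref{lem:sunflower} to their old closed neighborhoods and their sets of new neighbors.

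For (R2), observe that $w$ is open to every vertex remaining in $R$. Builder joins it to $u$ of them in $u$ rounds. At least $u/2$ of these gain at most $8$ neighbors, including $w$, and we apply Lemma~\ref{lem:sunflower} as before.
\end{proof}

In what follows, \emph{bounded} means bounded in terms of the graph to be built. Builder starts with one reservoir, consisting of isolated vertices. Her strategy will use (R1) and (R2) a bounded number $z$ of times, with bounded $k$, and will involve a bounded number of other rounds. None of these bounds will depend on the sizes of the reservoirs. Consequently, the degrees of the vertices in reservoirs, and the numbers of hubs, are bounded too. By Lemma~\ref{lem:ops}, we can then choose $S_z,S_{z-1},\dots,S_0$, in this order, so that if the first reservoir has size $S_0$, then all reservoirs have size at least $S_i$ after $i$ operations. We may therefore assume that every reservoir is always as large as we need, and we shall not mention their sizes again.

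\subsection{Territories}

Let $V_1,\dots,V_p$ be disjoint sets, called \emph{parts}. Suppose that each of their elements $x$ is assigned a set $\widehat x$, its \emph{territory}, and that the territories are pairwise disjoint. We write $\widehat I=\bigcup_{x\in I}\widehat x$. When an element is deleted from its part, its territory is forgotten. An \emph{$a$-selection} is a subset of $V_1\cup\dots\cup V_p$ which meets each part in either $0$ or $a$ elements.

It will be important that the bound $2^pg$ in the next lemma depends on neither $a$ nor $L$.

\begin{lemma}\label{lem:clean}
For all $p,g$ and $L\ge a\ge1$ there is $M$ such that the following holds. Suppose that the parts have size at least $M$ and that every $a$-selection $I$ is assigned a set $E(I)$ of size at most $g$. Then we can shrink the parts to size $L$, and add elements of the sets $E(I)$ to the remaining territories, keeping them disjoint, so that
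\[
\Big|\bigcup_I\big(E(I)\setminus\widehat I\,\big)\Big|\le2^pg,
\]
where the union is over the remaining $a$-selections.
\end{lemma}

\begin{proof}
The canonical Ramsey theorem~\cite{ER50} states that, given $d$ and $M'$, for large $M$ and every function $e$ on the $d$-subsets of $[M]$, there are a set $X\subseteq[M]$ of size $M'$ and a set $\sigma\subseteq[d]$ such that two $d$-subsets of $X$ have the same value if and only if, listed in increasing order, they agree in the positions in $\sigma$.

List $E(I)$ as $e_1(I),\dots,e_g(I)$, padding with a dummy entry which we ignore at the end. Identify each part with a copy of $[M]$. The \emph{type} of a selection is the set $\tau\subseteq[p]$ of the parts it meets. A subset of $[M]$ of size $a|\tau|$ defines a selection of type $\tau$: cut it into consecutive blocks of size $a$ and place them in these parts in increasing order. We apply the canonical Ramsey theorem to the resulting function $e_j$ for each pair $(\tau,j)$ in turn. We then cut the final set into $p$ consecutive blocks of a large size $M'$, and shrink $V_i$ to the $i$th block. Now, for each $(\tau,j)$, there is a set of positions such that two selections of type $\tau$ have the same value of $e_j$ exactly when they agree in these positions. We call the elements of $I$ in these positions the \emph{$j$-support} of $I$.

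Let $C$ be the set of the values $e_j(I)$ with empty $j$-support, so that $|C|\le2^pg$. For each value $h$, let $\Sigma(h)$ be the union of the $j$-supports of $I$ over all $(I,j)$ with $e_j(I)=h$, together with the element whose territory contains $h$, if there is one. Each pair $(\tau,j)$ contributes at most one support, so $|\Sigma(h)|\le 2^pgap+1$.

Keep a uniformly random $L$-subset of each part. At most $2^{pL}$ selections survive. Given that $I$ survives, each element outside $I$ survives with probability at most $L/M'$. Hence the expected number of triples $(I,h,x)$, where $h\in E(I)$, $x\in\Sigma(h)\setminus I$ and both $I$ and $x$ survive, is at most $2^{pL}g(2^pgap+1)L/M'<1$. Fix an outcome with no such triple.

Let $h\notin C$ belong to $E(I)$ for some surviving $I$. Then $\Sigma(h)$ has a surviving element. If $h$ is not in a surviving territory, add it to the territory of such an element. In either case, $h\in\widehat x$ for a surviving $x\in\Sigma(h)$. By the choice of the outcome, $x\in I'$ for every surviving $I'$ with $h\in E(I')$. Thus the union in the statement is contained in $C$.
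\end{proof}

\section{Proof of Theorem~\ref{thm:build}}
\label{sec:build}

A \emph{system on $F$} consists of a copy of $F$, pairwise disjoint territories $\widehat x$ for its vertices, each a bounded set of vertices of the host, and a reservoir $R_I$ for every independent set $I$ of $F$, including $I=\emptyset$, such that
\[
I\subseteq H(R_I)\subseteq\widehat I .
\]
In particular, the reservoirs of disjoint sets have disjoint sets of hubs. We write $F[M]$ for the blow-up of $F$ in which each vertex is replaced by a part of size $M$.

\begin{proposition}\label{prop:extend}
Let $Y$ be an independent set of a triangle-free graph $F$, and let $F^+$ be obtained from $F$ by adding $m$ vertices, each with neighborhood $Y$. Then there is $M$ such that Builder can turn a system on $F[M]$ into a system on $F^+$. The number of uses of {\rm(R1)} and {\rm(R2)}, the values of $k$ in them, and the number of other rounds are bounded in terms of $F$ and $m$.
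\end{proposition}

This implies the theorem. Indeed, we show by induction on $|F|$ that Builder can obtain a system on $F[m]$ for every $m$. If $F$ has no vertices, the initial reservoir is such a system. Otherwise, let $v\in V(F)$. Since $F$ is triangle-free, $F[m]$ arises from $(F-v)[m]$ as in the proposition, and so it is enough to have a system on $(F-v)[mM]$.

For the rest of the section, we fix $F$, $Y$ and $m$, put $c=2^{|F|}$, and start with a system on $F[M]$. We call its reservoirs \emph{original}, and we call the parts corresponding to the vertices of $Y$ the \emph{$Y$-parts}. During the proof the parts only shrink, and the territories of their remaining vertices only grow and stay disjoint. So the original reservoirs always form a system on what remains.

\subsection{Bundles}

At each moment there is a current integer $a\ge1$. An $a$-selection is \emph{admissible} if it is independent in $F[M]$ and avoids the $Y$-parts. A \emph{bundle} $B$ assigns to every admissible $a$-selection $I$ a reservoir $B(I)$ with $I\subseteq H(B(I))$. The \emph{vertices of $B$} are the vertices of these reservoirs, and the set of \emph{stray hubs} of $B$ is
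\[
X(B)=\bigcup_I\big(H(B(I))\setminus\widehat I\,\big).
\]
Shrinking the parts and enlarging the territories adds nothing to $X(B)$. For any $a$, the original reservoirs give a bundle with no stray hubs.

The two operations on reservoirs have the following analogues for bundles.

\begin{itemize}
\item[(B1)] Let $|K|\le k$ and $T=T(k)$. Given bundles $B_1,\dots,B_T$, not necessarily distinct, with pairwise disjoint sets of stray hubs, Builder obtains a bundle $B'$ from the vertices of some $B_i$. Every vertex of $B'$ is safe from $K$, and $|X(B')\setminus X(B_i)|\le8cT$.
\item[(B2)] Suppose that there are at most $k$ bundles, with at most $k$ stray hubs in total. Builder obtains a vertex $w$, outside any prescribed bounded set, which is adjacent to all the remaining vertices of the $Y$-parts. For every bundle $B$, she also obtains a bundle $B^w$ from the vertices of $B$. Every vertex of $B^w$ is adjacent to $w$, and $|X(B^w)\setminus X(B)|\le8c$.
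\end{itemize}

\begin{lemma}\label{lem:bundle}
Let $k\ge0$ and $L'\ge a'\ge1$. For each of {\rm(B1)} and {\rm(B2)}, there are $L$ and $a$, depending only on $F,k,L',a'$, such that the following holds. If the parts have size at least $L$ and the bundles are indexed by $a$-selections, then Builder can perform the operation, ending with parts of size $L'$ and bundles indexed by $a'$-selections. The old bundles gain no vertices and no stray hubs. For {\rm(B1)} we have $a=a'$.
\end{lemma}

\begin{proof}
(B1) First delete from the parts all vertices whose territories meet $\bigcup_iX(B_i)$. We postpone for a moment the question of how many there are. If $I_1,\dots,I_T$ are now pairwise disjoint admissible selections, then the reservoirs $B_1(I_1),\dots,B_T(I_T)$ have pairwise disjoint sets of hubs.

Call a pair $(i,I)$ \emph{done} once (R1), applied with the set $K$, has produced a reservoir from $B_i(I)$. As long as there are pairwise disjoint $I_1,\dots,I_T$ such that no pair $(i,I_i)$ is done, Builder applies (R1) to the reservoirs $B_i(I_i)$, and one more pair becomes done. When this stops, try to choose such a sequence greedily. The attempt fails at some index $i$, so $(i,I)$ is done for every $I$ disjoint from $I_1\cup\dots\cup I_{i-1}$. We delete this union, losing at most $aT$ vertices from each part, and let $B'(I)$ be the reservoir produced from $B_i(I)$. Finally, we apply Lemma~\ref{lem:clean} with $g=8T$, taking $E(I)=H(B'(I))\setminus H(B_i(I))$ for admissible $I$ and $E(I)=\emptyset$ otherwise. This gives $|X(B')\setminus X(B_i)|\le8cT$.

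The first deletion removes at most $\sum_i|X(B_i)|$ vertices. We regard it as a preparation for (B1), and the hypothesis that the parts have size at least $L$ refers to the parts after it.

\medskip

(B2) Let $L_1\ge L'$ be large enough for $k$ successive applications of Lemma~\ref{lem:clean}, with $g=8$ and $a'$-selections, to leave parts of size $L'$. Put
\[
T=T(k),\quad \ell=k2^{|F|L_1},\quad b=2\ell^2+1,\quad a=a'(b-2\ell),\quad L=(b+T)L_1+2T.
\]
Let $K$ be the set of all stray hubs.

\emph{Choosing $w$.} Take pairwise disjoint sets $Y_1,\dots,Y_T$, each consisting of $L_1$ vertices from every $Y$-part. They are independent, and the original reservoirs $R_{Y_j}$ have pairwise disjoint sets of hubs. Choose scattered vertices, one from each $R_{Y_j}$, whose petals avoid all territories and the prescribed set. By Proposition~\ref{prop:safe}, Builder makes one of them, say $w\in R_{Y_j}$, safe from $K$ within $T$ rounds. Shrink the $Y$-parts to $Y_j$.

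Call a vertex $x$ of one of the other parts \emph{spoiled} if $\widehat x$ meets $N[w]$. No vertex was spoiled when $w$ was picked, so at most $2T$ are spoiled now. In each part other than the $Y$-parts, choose $L_1$ disjoint \emph{blocks} of $b$ unspoiled vertices.

\emph{Making $w$ safe from the other hubs.} Suppose that an admissible selection $I$ has no spoiled vertex, and let $B$ be a bundle. Then $H(B(I))\subseteq\widehat I\cup K$ is disjoint from $N[w]$. So Builder can join $w$ to a vertex of $B(I)$ whose petal avoids $N[w]$, and this single move makes $w$ safe from all of $H(B(I))$.

She makes one such move for every pair $(B,\mathcal I)$, where $B$ is a bundle and $\mathcal I$ is an admissible $a'$-selection of blocks, that is, a choice of $0$ or $a'$ blocks from each part whose union is independent. There are at most $\ell$ such pairs, so at most $2\ell$ vertices of the blocks become spoiled during these rounds. When she comes to $(B,\mathcal I)$, she can therefore form an admissible $a$-selection $I(B,\mathcal I)$ by taking exactly $b-2\ell$ unspoiled vertices from each block of $\mathcal I$. She makes the move for the reservoir $B(I(B,\mathcal I))$.

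Since $b>2\ell^2$, each block has a vertex which was taken every time that block was used. Replace each block by such a vertex, and give this vertex the union of the territories of the block. Delete the vertices of these parts lying in no block. All parts now have size $L_1$, and the admissible $a'$-selections $I'$ correspond to the sets $\mathcal I$. We re-index each bundle $B$ by assigning to $I'$ the reservoir $B(I(B,\mathcal I))$. We have $I'\subseteq I(B,\mathcal I)$, and the new territory of $I'$ contains the old territory of $I(B,\mathcal I)$. Hence $B$ is still a bundle and has no new stray hubs. Moreover, $w$ is safe from every hub of every reservoir in it.

\emph{Attaching $w$.} The degree of $w$ is still bounded. From all the reservoirs of the bundles, delete the vertices whose petals meet $N[w]$. Builder then applies (R2) to each $B(I')$ in turn, obtaining $B^w(I')$. Finally, for each $B$ we apply Lemma~\ref{lem:clean} to the sets $H(B^w(I'))\setminus H(B(I'))$, which gives $|X(B^w)\setminus X(B)|\le8c$.
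\end{proof}

Let us explain the order in which the parameters are chosen. In the next subsection we give a plan which starts from the bundle of original reservoirs. It uses (B2) a fixed number of times and (B1) at most a fixed number of times. These numbers, and the sizes of the sets $K$ in (B1), are bounded in terms of $F$ and $m$ alone. The estimates in (B1) and (B2) do not involve $L$ or $a$, so the numbers of bundles and of stray hubs are also bounded in terms of $F$ and $m$ alone. In particular, so is the number of vertices deleted in preparation for each use of (B1). Having fixed these bounds, we choose the part sizes and the values of $a$ by working backwards through the plan with Lemma~\ref{lem:bundle}, so that it ends with $a=1$ and with parts of any desired size. This is possible because $a$ changes only at the uses of (B2), and it determines $M$. The sizes of the reservoirs are chosen last, as in Section~\ref{sec:res}. We may thus use (B1) and (B2) freely.

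\subsection{Proof of Proposition~\ref{prop:extend}}

It remains to distribute the stray hubs among the new vertices. We give each new vertex $w$ a set $D(w)\ni w$, its \emph{domain}, and write $D(J)=\bigcup_{w\in J}D(w)$. Domains play the role of territories, but for now they need not be disjoint from the territories of the old vertices.

\begin{lemma}\label{lem:new}
For all $r\ge0$ and $s\ge1$, Builder can use {\rm(B1)} and {\rm(B2)} to obtain
\begin{itemize}
\item disjoint sets $W_1,\dots,W_r$, each consisting of $s$ vertices produced by {\rm(B2)}, with pairwise disjoint domains, and
\item for every $1$-selection $J$ of $W_1,\dots,W_r$, a bundle $B_J$ whose vertices are adjacent to all of $J$ and which satisfies $X(B_J)\subseteq D(J)$.
\end{itemize}
The number of uses of {\rm(B2)} depends only on $r,s,c$. The number of uses of {\rm(B1)}, the sizes of the sets $K$ in them, and the sizes of the domains are bounded in terms of $r,s,c$.
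\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, let $B_\emptyset$ be the bundle of original reservoirs. For $r\ge1$, define
\[
k_1=0,\qquad g_t=8c\,(T(k_t)+1),\qquad k_{t+1}=k_t+2^{r-1}g_t+1\qquad(1\le t\le s).
\]
Apply the induction hypothesis to obtain $W_1,\dots,W_{r-1}$, of a size which is sufficiently large in terms of $r$, $s$ and these numbers. We add vertices $w_1,\dots,w_s$ to $W_r$ one at a time, shrinking $W_1,\dots,W_{r-1}$ as we go. Suppose that $w_1,\dots,w_{t-1}$ and all the bundles involving them have been found, and that $K=D(w_1)\cup\dots\cup D(w_{t-1})$ has size at most $k_t$. Let $T=T(k_t)$. Below, $J$ ranges over the $1$-selections of $W_1,\dots,W_{r-1}$.

Call $J$ \emph{done} once (B1), applied with this set $K$, has produced a bundle $B_J'$ from $B_J$. Since $X(B_\emptyset)=\emptyset$, Builder can make $\emptyset$ done by using $T$ copies of $B_\emptyset$. Disjoint selections have disjoint sets of stray hubs, so she can continue to apply (B1) as long as there are $T$ pairwise disjoint selections which are not done. When this stops, we delete the vertices of a maximal disjoint family of selections which are not done. This removes at most $T$ vertices from each $W_i$, and all the remaining selections are done.

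Builder now applies (B2), obtaining a vertex $w_t$ outside all the domains. Put
\[
B_{J\cup\{w_t\}}=(B_J')^{w_t}\qquad\text{and}\qquad E(J)=X\big(B_{J\cup\{w_t\}}\big)\setminus\big(D(J)\cup\{w_t\}\big).
\]
Then $|E(J)|\le8cT+8c=g_t$. Moreover, $E(J)\cap K=\emptyset$, since the vertices of $B_{J\cup\{w_t\}}$ are safe from $K$.

Apply Lemma~\ref{lem:clean} to the parts $W_1,\dots,W_{r-1}$ and the sets $E(J)$, with the domains as territories. Afterwards, the set $C=\bigcup_J(E(J)\setminus D(J))$ has size at most $2^{r-1}g_t$. Delete the at most $|C|$ vertices of $W_1\cup\dots\cup W_{r-1}$ whose domains meet $C$, and put $D(w_t)=C\cup\{w_t\}$. The domains are still pairwise disjoint, because the sets $E(J)$ avoid $K\cup\{w_t\}$. We have $X(B_{J\cup\{w_t\}})\subseteq D(J\cup\{w_t\})$ by construction, and the earlier bundles keep this property since the remaining domains have only grown. Finally, $D(w_1),\dots,D(w_{t-1})$ are unchanged, so $|D(w_1)\cup\dots\cup D(w_t)|\le k_{t+1}$.

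The numbers $k_t$ and $g_t$ do not depend on the initial size of $W_1,\dots,W_{r-1}$. We can therefore choose this size so that $s$ vertices remain in each set after the $s$ steps.
\end{proof}

We apply Lemma~\ref{lem:new} with $r=m$ and $s=1$, and write $W=W_1\cup\dots\cup W_m$. We arrange that at the end $a=1$ and every part of $F[M]$ still has more than $|D(W)|$ vertices. From each part, choose one vertex whose territory avoids $D(W)$. These vertices span a copy of $F$, and together with $W$ they span a copy of $F^+$. Give each $w\in W$ the territory $D(w)$, so that all the territories are disjoint.

An independent set of $F^+$ has the form $I\cup J$, where $I$ is independent in $F$ and $J\subseteq W$. If $J=\emptyset$, we use the original reservoir $R_I$. Otherwise $I$ avoids $Y$, so it is an admissible $1$-selection, and we use $B_J(I)$. This reservoir satisfies
\[
I\cup J\subseteq H(B_J(I))\subseteq\widehat I\cup X(B_J)\subseteq\widehat I\cup D(J).
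\]
We have obtained a system on $F^+$. This proves Proposition~\ref{prop:extend}, and with it Theorem~\ref{thm:build}.\qed

\section{Concluding remarks}
\label{sec:conclude}

We have shown that the score of the triangle saturation game is subquadratic, but we have not found its order of magnitude. The constants in Theorem~\ref{thm:build} come from nested Ramsey arguments, so the factor that we gain over $n^2$ grows extremely slowly. Even with a cheaper core, the harmonic series in Section~\ref{sec:host} would prevent our analysis from gaining a power of $n$.

\begin{problem}
Is there a constant $\eta>0$ such that $n^{1+\eta}\le sat_g(K_n,K_3)\le n^{2-\eta}$ for all large $n$?
\end{problem}

Corollary~\ref{cor:partite} requires the number of parts to grow, because the core has large chromatic number. For $k=2$, every edge of the host is eventually played.

\begin{problem}
Is $sat_g(K_{k\times n},K_3)=\Theta(n^2)$ for every fixed $k\ge3$?
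\end{problem}

Finally, Section~\ref{sec:host} relies on the fact that each neighbor of a vertex blocks only an independent set of the core. When a larger clique is forbidden, sets of neighbors can block parts of the core jointly, and our count no longer applies.

\begin{problem}
Is $sat_g(K_n,K_r)=o(n^2)$ for every fixed $r\ge4$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHW} C.~Bir\'o, P.~Horn and D.~J. Wildstrom, \emph{An upper bound on the extremal version of Hajnal's triangle-free game}, Discrete Appl. Math., 198 (2016), pp.~20--28.

\bibitem{CKRW} J.~M. Carraher, W.~B. Kinnersley, B.~Reiniger and D.~B. West, \emph{The game saturation number of a graph}, J. Graph Theory, 85 (2017), pp.~481--495.

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and J.~W. Moon, \emph{A problem in graph theory}, Amer. Math. Monthly, 71 (1964), pp.~1107--1110.

\bibitem{ER50} P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc., 25 (1950), pp.~249--255.

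\bibitem{ER60} P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc., 35 (1960), pp.~85--90.

\bibitem{FJPW} M.~Ferrara, M.~S. Jacobson, F.~Pfender and P.~S. Wenger, \emph{Graph saturation in multipartite graphs}, J. Comb., 7 (2016), pp.~1--19.

\bibitem{FRS} Z.~F\"uredi, D.~Reimer and \'A.~Seress, \emph{Hajnal's triangle-free game and extremal graph problems}, Congr. Numer., 82 (1991), pp.~123--128.

\bibitem{GKP} A.~Gir\~ao, T.~Kittipassorn and K.~Popielarz, \emph{Partite saturation of complete graphs}, arXiv:1708.01607 (2017).

\bibitem{HKNS} D.~Hefetz, M.~Krivelevich, A.~Naor and M.~Stojakovi\'c, \emph{On saturation games}, European J. Combin., 51 (2016), pp.~315--335.

\bibitem{Kim} J.~H. Kim, \emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$}, Random Structures Algorithms, 7 (1995), pp.~173--207.

\bibitem{Seress} \'A.~Seress, \emph{On Hajnal's triangle-free game}, Graphs Combin., 8 (1992), pp.~75--79.

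\bibitem{Spiro} S.~Spiro, \emph{Saturation games for odd cycles}, Electron. J. Combin., 26 (2019), \#P4.11.

\bibitem{Zykov} A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S., 24 (1949), pp.~163--188.

\end{thebibliography}

\end{document}
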